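# Late-time scaling and resummed logarithmic corrections in the spin-half Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature staggered correlations of the $S=\frac12$ Heisenberg chain are usually described by a conformal form with a temperature-dependent exponent. At times of order $T^{-1}\ln(T_0/T)$, all orders in the marginal coupling become equally important. We sum them. Outside the light cone the usual form survives. Inside, it is multiplied by a universal function of two scaling variables, which we obtain exactly as a matrix element in the $su(2)$ loop algebra. We prove that its series converges in an unbounded region and evaluate it through eleventh order. The staggered response changes sign inside the light cone, and the leading double pole of the susceptibility is not simply displaced or split in two.

---

At a one-dimensional quantum critical point, conformal invariance fixes the real-time dynamics at nonzero temperature. The order parameter relaxes exponentially, at a rate set by $T$ and its scaling dimension [1]. In the Heisenberg antiferromagnet this picture is modified by a marginally irrelevant interaction [2], whose coupling $g\simeq1/\ln(T_0/T)$ decreases very slowly.

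Starykh, Singh and Sandvik [3], extending a finite-size ansatz of Koma and Mizukoshi [4], proposed to absorb this interaction into an amplitude and an exponent. With the spin velocity set to one, and up to a factor $1+O(g)$, their staggered correlation function is

$$
G_{\rm an}(x,t)=\frac{\pi T D\,g^{-1/2}}{[\sinh\pi T(x-t+i0)\,\sinh\pi T(x+t-i0)]^{2\Delta}},\qquad 4\Delta=1-\frac g2 .\tag{1}
$$

They restricted it to separations much smaller than $\xi\ln(T_0/T)$, where $\xi$ is the correlation length. Barzykin [5] derived Eq. (1) to first order in $g$. The amplitude $D=(2\pi)^{-3/2}$ and several higher orders are known at $T=0$ [6].

Less is known at late times. Thermal form factors give the asymptotics of the XXZ chain in a spacelike cone [7]. Inside the light cone, conformal perturbation theory is known to break down [8]. Terms that grow with time have been summed for the Ising chain [9], and a thermodynamic Bethe ansatz for the damping rates has been conjectured for massive theories with diagonal scattering [10]. We know of no such summation for the marginal interaction of the Heisenberg chain.

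Here we determine the correlation function on the scale where the range of Eq. (1) ends. Put $u=t-x$ and $v=t+x$, and let $g\to0$ at fixed

$$
U=\tfrac12\pi gTu,\qquad V=\tfrac12\pi gTv .\tag{2}
$$

No finite order in $g$ suffices in this limit. We show that inside the light cone, $U,V>0$,

$$
\frac{G}{G_{\rm an}}\to W(U,V)=e^{-2(U+V)}\sum_{m,n\ge0}a_{mn}\frac{U^mV^n}{m!\,n!},\qquad
a_{mn}=\tfrac23\langle0|X_1^{\,n}X_{m-n}X_{-1}^{\,m}|0\rangle .\tag{3}
$$

The operators are

$$
X_r=-\boldsymbol\tau\cdot\mathbf j_r,\qquad [j^a_r,j^b_{r'}]=i\epsilon^{abc}j^c_{r+r'} .\tag{4}
$$

The auxiliary generators $\mathbf j_r$ have no central term. They act on the module built from a doublet on which $\mathbf j_0=\boldsymbol\sigma/2$ and $\mathbf j_{r>0}=0$. The $\boldsymbol\tau$ are the Pauli matrices of one extra spin, $|0\rangle$ is the singlet of this spin with the doublet, and $\langle0|\mathbf j_{r<0}=0$.

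In the same limit, the dimer correlation function equals its conformal form times $e^{-3(U+V)/2}f(UV)$, with

$$
f(s)=\sum_{n\ge0}f_n\frac{s^n}{n!^2},\qquad f_n=\langle0|X_1^{\,n}X_{-1}^{\,n}|0\rangle .\tag{5}
$$

We derive these formulas within the standard low-energy field theory, taking the limit order by order as in any leading-logarithm summation. The subsequent statements about $W$ and $f$ are proved directly from Eqs. (3)–(5).

The effective Hamiltonian is [2,5]

$$
H=H_0-2\pi g\int dx\,\mathbf J_R\cdot\mathbf J_L ,\tag{6}
$$

where $H_0$ is the $SU(2)_1$ Wess–Zumino–Witten model. Under $H_0$ the currents $\mathbf J_R$ and $\mathbf J_L$ depend only on $u$ and $v$, respectively. The staggered spin and the dimerization are the triplet and singlet parts of a field $\Phi$ that is a doublet under each current:

$$
\begin{aligned}
[J_R^a(u_1),J_R^b(u_2)]&=i\epsilon^{abc}J_R^c(u_1)\,\delta(u_1-u_2)+{\rm const}\;\delta^{ab}\delta'(u_1-u_2),\\
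[J_R^a(u_1),\Phi(u,v)]&=-\tfrac12\sigma_R^a\,\Phi(u,v)\,\delta(u_1-u),
\end{aligned}\tag{7}
$$

and likewise for $\mathbf J_L$.

The spacelike region is simple. For $|x|-|t|\gg1/T$, the expansion in eigenstates of the spatial transfer matrix is dominated by its lowest term. That term is independent of $t$ and has $\xi^{-1}=\pi T[1-g/2+O(g^2)]$ [11]. Hence $G/G_{\rm an}\to1$ outside the light cone.

For $u,v>0$, we renormalize at the scale $T$ and expand $\langle\Phi(x,t)\Phi^\dagger(0,0)\rangle$ in $g$. Let $K$ be this $4\times4$ matrix divided by its zeroth-order value. A vertex comes either from the Heisenberg evolution of $\Phi(x,t)$ or from the Gibbs weight at time zero.

A vertex of the first kind enters through a commutator, and Eq. (7) fixes one of its two null coordinates. A vertex of the second kind has an imaginary time bounded by $1/T$. In order $g^N$, therefore, only $N$ coordinates can be large. Their range is $O(t)$, because real-time vertices lie in the backward light cone of $(x,t)$, while clusters of Gibbs vertices far from its base cancel against the partition function.

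The integrand is a conformal correlator of currents with $\Phi$ and $\Phi^\dagger$. It follows from the current Ward identity [12], which at temperature $T$ reads

$$
\langle J_R^a(u_1)Y\rangle_0=\frac{iT}{2}\sum_k\coth[\pi T(u_1-u_k)]\,\langle\delta_k^aY\rangle_0+\dots\tag{8}
$$

Here $\delta^a_k$ replaces the $k$th factor $Y_k$ of $Y$ by $-[\int J_R^a,Y_k]$, and symmetry gives $\sum_k\langle\delta^a_kY\rangle_0=0$. The dots are contractions of two currents, which fall off as $\sinh^{-2}\pi T(u_1-u_k)$.

At separations much larger than $1/T$, each $\coth$ is a sign up to exponentially small terms. The integrand is then piecewise constant, and its integral is homogeneous of degree $N$ in $u,v$.

All other contributions have lower degree. A region in which two currents of the same chirality come within $1/T$ of each other, or one of them within $1/T$ of $\Phi$ or $\Phi^\dagger$, has one large dimension fewer. Operator ordering and ultraviolet divergences matter only in such regions. Counterterms carry more powers of $g$ than vertices. A $\delta'$ term, integrated by parts, differentiates the piecewise constant integrand and also loses a dimension. These contributions all vanish in the limit (2).

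The constant values follow from Eq. (8). If a current lies above or below all other operators, all the signs agree and the sum vanishes. Thus every $\mathbf J_R$ must lie in $(0,u)$ and every $\mathbf J_L$ in $(0,v)$. A Gibbs vertex at $x'$ has null coordinates $-x'$ and $x'$, so it cannot meet both conditions and drops out.

For the highest current inside $(0,u)$, only the $\Phi$ term has a negative sign, and the sum is $-\frac i2T\sigma_R^a\langle Y\rangle_0$. Put $A^a=2iJ_R^a/T$ and $B^a=2iJ_L^a/T$. Iteration gives the averaging rule

$$
\mathbb E[A^{a_1}(U_1)\cdots A^{a_m}(U_m)\,\phi_R]=\sigma^{a_1}\cdots\sigma^{a_m},\qquad U>U_1>\dots>U_m>0 .\tag{9}
$$

The symbol $\phi_R$ marks where the matrix product is to be placed. The same rule holds independently for $B$ and $\phi_L$.

Without the $\delta'$ and ordering terms, the nested commutators are Poisson brackets, and they generate the classical flow of Eq. (6). In terms of $A=A^a\sigma^a/2$ and $B=B^a\sigma^a/2$,

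$$
\partial_VA=[B,A],\qquad \partial_UB=[A,B],\qquad \partial_V\Omega_R=B\,\Omega_R,\qquad \partial_U\Omega_L=A\,\Omega_L .\tag{10}
$$

The matrices $\Omega_{R,L}$ rotate the two indices of $\Phi$, with $\Omega_R(U,0)=\Omega_L(0,V)=1$. The data $A(U,0)$ and $B(0,V)$ are averaged by Eq. (9). We arrive at

$$
K=\mathbb E[\Omega_R\phi_R\otimes\Omega_L\phi_L].\tag{11}
$$

Physically, the two operators polarize one stream of right movers and one of left movers. For timelike separation the streams cross between the operators and precess about each other. The same precession underlies the hydrodynamic theory of the uniform response [13].

We next evaluate Eq. (11). The first two equations in (10) are those of the principal chiral field, and we use their Lax pair [14] and Krichever's factorization of the characteristic problem [15]. They are the compatibility conditions of

$$
\partial_U\Psi=(1-\zeta^{-1})A\Psi,\qquad \partial_V\Psi=(1-\zeta)B\Psi,\qquad\Psi(0,0)=1 .\tag{12}
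$$

Compatibility involves only commutators, so we may replace $\zeta^r\sigma^a/2$ by $j^a_r$. All quantities are understood as series of iterated integrals of the data.

On the line $V=0$, define $h_R$ by $\partial_Uh_R=Ah_R$ and $h_R(0)=1$, and put

$$
\tilde A=h_R^{-1}Ah_R,\qquad\tilde\phi_R=e^{3U/2}h_R^{-1}\phi_R .
$$

The pair $(\tilde A,\tilde\phi_R)$ again obeys Eq. (9). To see this, note that Eq. (9) amounts to $\partial_U\mathbb E[F\phi_R]=\mathbb E[F_b\sigma^b\phi_R]$ whenever $\partial_UF=F_bA^b(U)$. Write $\tilde A^a=O^{ab}A^b$, so that $O^{ab}h_R^{-1}\sigma^b=\sigma^ah_R^{-1}$. The derivative of $h_R^{-1}$ contributes $-\sigma^b\sigma^b/2=-3/2$, which the exponential cancels. For a scalar iterated integral with $\partial_UF=F_a\tilde A^a$, we therefore get $\partial_U\mathbb E[F\tilde\phi_R]=\sigma^a\mathbb E[F_a\tilde\phi_R]$, as required. Define $h_L$, $\tilde B$ and $\tilde\phi_L$ in the same way.

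Integrating Eq. (12) along the two sides of the rectangle from $(0,0)$ to $(U,V)$ gives

$$
\Psi=\gamma_RN_+\Psi_R=\gamma_LN_-\Psi_L,\qquad
\partial_U\Psi_R=-\tilde A^aj^a_{-1}\Psi_R,\qquad\partial_V\Psi_L=-\tilde B^aj^a_1\Psi_L .\tag{13}
$$

Here $\gamma_{R,L}=\Omega_{R,L}h_{R,L}$, and $N_+$ and $N_-$ are generated by positive and negative modes, respectively. The sum $\mathcal J^a=\sum_rj^a_r$ commutes with $j_0^b-j^b_{\pm1}$, and hence with $\Psi$. Between doublet states, denoted by $\langle\cdot\rangle_d$, the factors $N_\pm$ drop out:

$$
\langle\Psi_L\Psi_R^{-1}\rangle_d=\gamma_L^{-1}\gamma_R,\qquad
\langle\Psi_L\mathcal J^a\Psi_R^{-1}\rangle_d=\tfrac12\gamma_L^{-1}\sigma^a\gamma_R .\tag{14}
$$

Now identify the four components of $\Phi$ with $2\times2$ matrices $Z$. Then $M\otimes M'$ acts as $Z\mapsto MZ\overline{M'}$, where the bar reverses products and sends $\boldsymbol\sigma\to-\boldsymbol\sigma$. The singlet is $Z=1$ and the triplet is $Z=\sigma^a$. By Eqs. (11) and (14), the two eigenvalues of $K$ are

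$$
\begin{aligned}
K_s&=\tfrac12e^{-3(U+V)/2}\,\mathbb E\,{\rm tr}\big[\,\overline{\tilde\phi_L}\,\langle\Psi_L\Psi_R^{-1}\rangle_d\,\tilde\phi_R\big],\\
K_t&=\tfrac13e^{-3(U+V)/2}\,\mathbb E\,{\rm tr}\big[\,\overline{\tilde\phi_L}\,\langle\Psi_L\mathcal J^a\Psi_R^{-1}\rangle_d\,\tilde\phi_R\,\sigma^a\big].
\end{aligned}\tag{15}
$$

Use $\frac12{\rm tr}\,M=\langle0|M|0\rangle$ and $\boldsymbol\sigma|0\rangle=-\boldsymbol\tau|0\rangle$. The $m$th term of $\mathbb E[\Psi_R^{-1}\tilde\phi_R]|0\rangle$ is then

$$
\frac{U^m}{m!}\,j_{-1}^{a_m}\cdots j_{-1}^{a_1}\,\sigma^{a_1}\cdots\sigma^{a_m}|0\rangle=\frac{U^m}{m!}X_{-1}^{\,m}|0\rangle .
$$

The left factor similarly becomes $\langle0|e^{VX_1}$, since the signs from the bar cancel those in Eq. (13). The remaining $\sigma^a$ turns $\mathcal J^a$ into $\sum_rX_r$. Finally, the exponent in Eq. (1) accounts for a factor $e^{(U+V)/2}$ in $K_t$. This establishes Eqs. (3) and (5).

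We now compute the coefficients. Write $X=X_{-1}$, $|m\rangle=X^m|0\rangle$ and $\langle n|=\langle0|X_1^n$. These states are singlets, so on them $\mathbf j_0=-\boldsymbol\tau/2$ and $X_0=3/2$. The basic commutator is

$$
[j_r^a,X]=\Lambda^{ab}j^b_{r-1},\qquad\Lambda^{ab}=i\epsilon^{abc}\tau^c=3\Pi^{ab}-\delta^{ab},\tag{16}
$$

where $\Pi^{ab}=\tau^a\tau^b/3$ is an orthogonal projector. It gives

$$
[\mathbf j_1\cdot\mathbf j_1,X]=2j_1^a\Lambda^{ab}j_0^b+2\boldsymbol\tau\cdot\mathbf j_1 ,
$$

which vanishes on singlets. Thus $\mathbf j_1\cdot\mathbf j_1|m\rangle=0$. Since $X_{\pm1}^2=\mathbf j_{\pm1}\cdot\mathbf j_{\pm1}+X_{\pm2}$, we obtain

$$
f_n=a_{nn}=\tfrac32a_{n,n-1}=\tfrac32a_{n,n-2}\tag{17}
$$

whenever the indices are nonnegative. The $a_{mn}$ are real, as the basis $j^\pm,j^z$ shows, and the adjoint $\mathbf j_r\to\mathbf j_{-r}$ gives $a_{mn}=a_{nm}$.

Consider the functions $a_n(U)=\sum_ma_{mn}U^m/m!$. Equation (16) implies $\mathcal Je^{UX}=e^{U(X+\Lambda)}\mathcal J$. The Laplace transform of $a_n$ is therefore

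$$
\hat a_n(z)=-\frac23\sum_{r=0}^n\langle n|\tau^a\,[R(XR)^{n-r}]^{ab}\,j^b_{-r}|0\rangle,\qquad R=\frac{\Pi}{z-2}+\frac{1-\Pi}{z+1}.\tag{18}
$$

Only $\Pi$ contributes in the leftmost $R$. For $r=0$ the same is true of the rightmost one. Counting poles gives

$$
a_n(U)=P_n(U)e^{2U}+Q_n(U)e^{-U},\qquad\deg P_n\le n,\quad\deg Q_n\le n-2 .\tag{19}
$$

The two highest coefficients of $P_n$ can be found for every $n$. We use

$$
\tfrac13\tau^aX\tau^a=-\tfrac13X,\qquad\tfrac13\tau^a[X(1-\Pi)X]^{ab}\tau^b=\tfrac89X^2-\tfrac43X_{-2}.
$$

The term with $r=0$ and $\Pi$ everywhere is $(-\frac13)^nf_n(z-2)^{-n-1}$. The pole of order $n$ comes from $r=1$ with $\Pi$ everywhere, and from $r=0$ with one factor $1-\Pi$. Its coefficient is

$$
(-\tfrac13)^n\big[-2f_n+\tfrac83(n-1)f_n-4b_n\big],\qquad b_n=\sum_{k+l=n-2}\langle n|X^kX_{-2}X^l|0\rangle .
$$

To find $b_n$, take the Sugawara operator $L=\sum_{r\ge0}\mathbf j_{-1-r}\cdot\mathbf j_r$. It satisfies $[L,X_r]=-rX_{r-1}$, $L|0\rangle=\frac12X|0\rangle$ and $\langle0|L=0$. Moving $L$ to the right and to the left in $\langle n|L|n-1\rangle$ gives $b_n+\frac12f_n=\frac32nf_{n-1}$. Hence

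$$
P_n(U)=(-\tfrac13)^n\Big\{f_n\frac{U^n}{n!}+\big[\tfrac83(n-1)f_n-6nf_{n-1}\big]\frac{U^{n-1}}{(n-1)!}+\dots\Big\}.\tag{20}
$$

For $n\ge1$, Eq. (19) contains $2n$ constants, and Eq. (20) fixes two. Symmetry and Eq. (17) give the derivatives of $a_n$ at $U=0$, of orders $0$ to $n+1$, in terms of $a_0,\dots,a_{n-1}$. These $n+4$ conditions determine in turn

$$
\begin{aligned}
a_0&=e^{2U},\qquad a_1=(2-U)e^{2U},\\
a_2&=\tfrac1{27}\big[(92-60U+9U^2)e^{2U}+16e^{-U}\big],\\
a_3&=\tfrac1{243}\big[(1160-1044U+342U^2-9U^3)e^{2U}+(784+480U)e^{-U}\big],\\
a_4&=\tfrac8{243}\big[(146-180U+81U^2-9U^3)e^{2U}+(340+228U+45U^2)e^{-U}\big].
\end{aligned}\tag{21}
$$

The six surplus conditions for $n=1,2,3$ are all satisfied. The first coefficients $a_{mn}$ are:

| | $m=0$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $n=0$ | 1 | 2 | 4 | 8 | 16 | | |
| $n=1$ | 2 | 3 | 4 | 4 | 0 | | |
| $n=2$ | 4 | 4 | 6 | 4 | 0 | | |
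| $n=3$ | 8 | 4 | 4 | 6 | 0 | 32 | |
| $n=4$ | 16 | 0 | 0 | 0 | 0 | 32 | 176 |

Equation (17) adds $a_{55}=48$, $a_{65}=176$ and $f_6=264$. Together with Eq. (21), this fixes $W$ completely through order $g^{11}$. The expansions begin

$$
W=1-UV+\tfrac32U^2V^2-\tfrac43U^2V^2(U+V)+\dots,\tag{22}
$$

$$
f(s)=1+3s+\tfrac32s^2+\tfrac16s^3+\tfrac1{300}s^5+\tfrac{11}{21600}s^6+O(s^7).\tag{23}
$$

The first new term can be checked in imaginary time $y$, without Eqs. (8)–(15). The map $w=e^{2\pi T(x+iy)}$ takes the cylinder to a plane with the position-dependent coupling $g+g^2\ln|w|+\dots$ [16]. At order $g^2$, the position dependence adds operator normalization factors and the integral

$$
\int d^2w\,\frac{|w_1-w_2|^2\ln|w|}{|w-w_1|^2|w-w_2|^2}.
$$

In the variable $(w-w_1)/(w-w_2)$ the angular integration is elementary, and the cut-off integral is quadratic in $\ln|w_1|$, $\ln|w_2|$ and $\ln|w_1-w_2|$. The $g^2$ term of $\ln G$ is thus a quadratic polynomial in $x$ and $\lambda=\ln|2\sinh\pi T(x+iy)|$, and it is even in $x$.

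The zero-temperature factor $(\ln r)^{1/2}$ fixes the term $-\frac14g^2\lambda^2$. Exponential decay in $x$ then requires $+\frac14g^2(\pi Tx)^2$. Inside the light cone $\lambda\to\pi Tt$, and these terms sum to $-UV$, as in Eq. (22). The dimer factor $(\ln r)^{-3/2}$ gives $+3UV$, as in Eq. (23).

We turn to convergence. Represent a singlet state at level $\ell$ as $j_{-1}^{a_\ell}\cdots j_{-1}^{a_1}\psi_{a_\ell\dots a_1}$, with $\psi$ an invariant tensor in $(\mathbb C^3)^{\otimes\ell}\otimes\mathbb C^2\otimes\mathbb C^2$. We follow the Euclidean norm of this tensor. The operator $X$ multiplies it by $\sqrt3$.

The operator $X_1$ produces $\ell$ terms. Up to a phase, the $k$th contracts the index $a_k$ with $\boldsymbol\tau\times\mathbf I$, where $\mathbf I$ is the total spin of the doublet and the first $k-1$ indices. Since $(\boldsymbol\tau\times\mathbf I)^2=2\mathbf I^2-\boldsymbol\tau\cdot\mathbf I$, its norm on spin $I$ is at most

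$$
\sqrt{(I+1)(2I+1)}\le\sqrt2\,(I+\tfrac34).
$$

Invariance of $\psi$ implies $I+\frac12\le\min(k,\ell+2-k)$. Summing over $k$ bounds the norm of $X_1$ at level $\ell$ by $\ell(\ell+5)/\sqrt8$.

Now let $m\ge n$. In $X_{m-n}|m\rangle$, move $\mathbf j_{m-n}$ to the right by Eq. (16) until it becomes $\mathbf j_0=-\boldsymbol\tau/2$. This gives $\binom mn$ terms, each with $m-n$ factors $\Lambda$ and $n$ factors $X$. Each has norm at most $\frac32\,2^{m-n}3^{n/2}$. Applying $X_1^n$ yields

$$
\frac{|a_{mn}|}{m!\,n!}\le\frac{2^{m-n}}{(m-n)!}\binom{n+5}5\rho^{-n},\qquad\rho=\sqrt{8/3}.\tag{24}
$$

The sum in Eq. (3) is therefore bounded in absolute value by $(e^{2U}+e^{2V})(1-UV/\rho)^{-6}$. It converges for $UV<\rho\approx1.63$, however large $U$ or $V$ may be separately.

The departure from Eq. (1) is large in this region. At $x=0$ and $t=2/(\pi gT)$, where $U=V=1$, the terms with $\min(m,n)\le4$ give the estimate $W\approx0.44$. The first omitted term is $6\times10^{-5}$.

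Closer to the light cone the sign changes. Let $U\to\infty$ at fixed $UV<\rho$. By Eq. (24), the terms with $m<n$ contribute $O(e^{-2U})$ to $W$, and the rest admit dominated convergence in $n$. Equations (19) and (20) then give

$$
W\to f(-UV/3).\tag{25}
$$

Thus the dimer function, at negative argument, also governs the spin correlations. Equations (17) and (24) imply $|f_n|/n!^2\le\frac35\binom{n+4}4\rho^{1-n}$. For $|s|<2\rho/3$, the remainder in Eq. (23) is then at most

$$
\frac{198\,|s|^7}{\rho^6\,[1-3|s|/(2\rho)]}.
$$

At $s=-0.40$, the displayed terms of Eq. (23) sum to more than $0.029$, and the remainder is below $0.028$. At $s=-0.47$ they sum to less than $-0.096$, and the remainder is below $0.094$. Hence, for large $U$, the function $W$ changes sign between $UV=1.20$ and $UV=1.41$, inside the domain of convergence. The truncated series places the node at

$$
\sqrt{t^2-x^2}\approx2.23\,\frac{\ln(T_0/T)}{\pi T}.\tag{26}
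$$

Since $W$ is real, it also multiplies the retarded response $-2\,{\rm Im}\,G$. Equation (1) makes this response positive throughout the light cone, and no choice of amplitude or exponent can produce the node.

Finally we consider the dynamic susceptibility, with $q$ measured from $\pi$. The poles of Ref. [3] nearest the real axis lie at $p_\pm=0$, where

$$
p_\pm=\frac{\pi T(1-g/2)-i(\omega\pm q)}{\pi gT}.
$$

Transforming Eq. (3) term by term gives the most singular part of every order in $g$ near $q=0$, $\omega=-i\pi T$. As an expansion for large $p_\pm$,

$$
\begin{aligned}
\chi(q,\omega)&\simeq\frac{8D}{\pi Tg^{5/2}}\sum_{m,n}\frac{a_{mn}}{(p_++2)^{m+1}(p_-+2)^{n+1}}\\
&=\frac{8D}{\pi Tg^{5/2}}\left[\frac1{p_+p_-}-\frac1{(p_+p_-)^2}+\frac6{(p_+p_-)^3}-\frac{16(p_++p_-)}{(p_+p_-)^4}+\dots\right].
\end{aligned}\tag{27}
$$

The ansatz retains only the first term in the bracket. The others become comparable at a distance of order $gT$ from the poles, which is the size of the shift predicted by the ansatz itself. At $q=0$, the only rational function with two poles that matches Eq. (27) through $p^{-4}$ is $1/(p^2+1)$. Its $p^{-6}$ coefficient is 1 rather than 6. The effect of the marginal interaction is therefore neither a displacement of the double pole nor a splitting into two.

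In summary, we have obtained the staggered spin and dimer correlations on the scale $T^{-1}\ln(T_0/T)$, to all orders in the marginal coupling. The temperature-dependent exponent of Ref. [3] remains correct outside the light cone. Inside, it must be supplemented by the function $W$, which has no adjustable parameter and applies to any chain described by Eq. (6). The NMR rates are dominated by times of order $1/T$, so their first-order expressions [5] are unchanged.

We have not found an elementary form for the full sum. Its behavior for $UV\ge\sqrt{8/3}$, and the limit $t\to\infty$ at fixed $T$, remain open.
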